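\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PT}{{\sf PerfectTab}}
\newcommand{\Sch}{{\mathfrak S}}

\title{Sorting, network flows, and nonvanishing\\ for Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Adve, C.~Robichaux, and A.~Yong (2018) gave a tableau criterion for a monomial to occur in a \emph{Schubert polynomial}, and showed that it can be tested in polynomial time. Their proof passes through the Schubitope and linear programming. Through a theorem of A.~Fink, K.~M\'esz\'aros, and A.~St.~Dizier, it depends on the character formula for flagged Weyl modules.

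This paper gives a short elementary proof of both results. If the largest entries of a tableau are pushed as far left as possible, they prescribe one pass of a sorting procedure; this yields the criterion by induction. The criterion is then tested by a single maximum flow. Nothing about Schubert polynomials is assumed beyond their definition.
\end{abstract}

\section{Introduction}

We reprove the two main theorems of A.~Adve--C.~Robichaux--A.~Yong \cite{ARY} (see \cite{ARYfull} for their full version). The statements are in Section~\ref{sec:main}.

\subsection{The nonvanishing problem and earlier proofs}

The {\sf nonvanishing} problem for a family of polynomials is to decide whether a given monomial occurs in a given member. For the Schubert polynomial $\Sch_w$, the solution in \cite{ARY,ARYfull} has three stages.
\begin{itemize}
\item[(I)] The exponents of $\Sch_w$ are the lattice points of the \emph{Schubitope}, a polytope defined by C.~Monical--N.~Tokcan--A.~Yong \cite{MTY}. This is a theorem of A.~Fink--K.~M\'esz\'aros--A.~St.~Dizier \cite{FMS}.
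\item[(II)] These lattice points are the contents of \emph{perfect tableaux}.
\item[(III)] Existence of a perfect tableau is an integer program. It is solved using total unimodularity, a compression of repeated columns, and the ellipsoid method.
\end{itemize}

The shortest earlier route that we know bypasses (II). W.~Kra\'skiewicz--P.~Pragacz \cite{KP} proved that $\Sch_w$ is the dual character of a flagged Weyl module, and the tableau criterion can be read off from a spanning set of that module, as in \cite[Section~3]{FMS}. The difficulty, which is to show that \emph{every} perfect tableau gives a monomial of $\Sch_w$, then lies inside the theorem of \cite{KP}.

Later work on supports covers more polynomials and uses algebraic geometry. F.~Castillo--Y.~Cid-Ruiz--F.~Mohammadi--J.~Monta\~no \cite{CCMM} use multidegrees of matrix Schubert varieties. K.-H.~Nguyen-Dang--Z.~Wang \cite{NW} use vector bundles on Bott--Samelson varieties; see also Y.~Cid-Ruiz \cite{CR}.

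\subsection{An elementary approach}

We resolve the difficulty directly. Lemma~\ref{lem:peel} is an extremal argument that turns a perfect tableau into a term of the rule of S.~Billey--W.~Jockusch--R.~P.~Stanley \cite{BJS}. It replaces (I) and (II), including the appeal to \cite{KP}. Stage (III) becomes a maximum flow problem. No modules, matroids, polytopes, or linear programming are needed.

To our knowledge, Lemma~\ref{lem:peel} and its proof are new. The other ingredients have the following sources.
\begin{itemize}
\item The short proof of the rule of \cite{BJS}, included for completeness, follows S.~Fomin--R.~P.~Stanley \cite{FS}.
\item The easy direction of the criterion uses the labelling of inversions that underlies the balanced labellings of S.~Fomin--C.~Greene--V.~Reiner--M.~Shimozono \cite{FGRS}.
\item Lemma~\ref{lem:exchange} is an alternating path argument of the kind used by D.~K\H{o}nig \cite{Konig}.
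\item Our network is a flow version of the linear program in \cite{ARY}. The idea of merging equal columns, and the $2L$ classes used in Section~\ref{sec:app}, are also from \cite{ARY}.
\end{itemize}
All of these are proved below. We quote only the basic theorem on maximum flows.

\section{Main results: Schubert polynomials}\label{sec:main}

Write $w\in S_n$ as the word $w(1)\cdots w(n)$, so that $ws_i$ is obtained by swapping the values in positions $i$ and $i+1$. The \emph{Schubert polynomials} of A.~Lascoux--M.-P.~Sch\"utzenberger \cite{LS} are determined by $\Sch_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ for $w_0=n\cdots 21$, and
\[
\Sch_w=\partial_i\Sch_{ws_i}\ \text{ if } w(i)<w(i+1),
\qquad\text{where }\ \partial_if=\frac{f-s_if}{x_i-x_{i+1}}
\]
and $s_i$ acts on $f$ by exchanging $x_i$ and $x_{i+1}$. Let $c_{\alpha,w}$ be the coefficient of $x^\alpha$ in $\Sch_w$. Exponent vectors are padded with zeros as needed.

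An \emph{inversion} of $w$ is a pair of values of which the larger stands to the left of the smaller. The \emph{Rothe diagram}
\begin{equation}\label{eq:rows}
D(w)=\bigl\{(i,j)\in[n]^2:\ j<w(i)\ \text{ and }\ j\notin\{w(1),\dots,w(i)\}\bigr\}
\end{equation}
has a box in row $i$ and column $j$ for each inversion $w(i)>j$. For any set of boxes $D$, put $D_j=\{i:(i,j)\in D\}$. Thus
\begin{equation}\label{eq:cols}
D(w)_j=\{\text{positions of the values that exceed $j$ and stand to the left of $j$}\}.
\end{equation}
Let ${\sf code}(w)=(c_1,\dots,c_L)$ list the row sizes of $D(w)$, up to the last nonempty row.

The problem {\sf Schubert} takes as {\tt INPUT} the vector ${\sf code}(w)$ and a vector $\alpha\in{\mathbb Z}_{\geq0}^L$, and asks if $c_{\alpha,w}>0$. Note that $n$ can be exponentially large in the length of this input.

\begin{theorem}[{\cite[Theorem~2.1]{ARY}}]\label{thm:P}
${\sf Schubert}\in{\sf P}$.
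\end{theorem}

Our algorithm takes $O(L^6)$ arithmetic operations, on integers whose length is polynomial in that of the input. It is therefore polynomial both in the unit cost model of \cite{ARY} and in the bit model with binary input.

A \emph{perfect tableau} of shape $D$ fills each box of $D$ with a positive integer, so that no column repeats an entry and no entry exceeds its row index. It has \emph{content} $\alpha$ if each $k$ is used $\alpha_k$ times. Denote the set of these by $\PT(D,\alpha)$, and the subset whose columns increase downward by $\PT_<(D,\alpha)$.

\begin{theorem}[{\cite[Theorem~2.2]{ARY}}]\label{thm:tab}
For $w\in S_n$ and $\alpha\in{\mathbb Z}_{\geq0}^n$, the following are equivalent:
\[
{\rm (a)}\ c_{\alpha,w}>0;\qquad
{\rm (b)}\ \PT(D(w),\alpha)\neq\emptyset;\qquad
{\rm (c)}\ \PT_<(D(w),\alpha)\neq\emptyset.
\]
\end{theorem}

Section~\ref{sec:sweeps} relates perfect tableaux to $\Sch_w$, and Section~\ref{sec:flows} relates them to flows. The two theorems are deduced in Section~\ref{sec:app}.

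\section{Sorting by sweeps}\label{sec:sweeps}

A \emph{$t$-sweep of size $r$} applies to a permutation the swaps $s_{p_1},\dots,s_{p_r}$, in this order, where $t\leq p_1<\dots<p_r<n$ and each swap removes an inversion. Size $0$ is allowed. An \emph{$\alpha$-sorting} of $w$ carries $w$ to the identity by a $t$-sweep of size $\alpha_t$ for each of $t=n,n-1,\dots,1$ in turn. In this language the usual monomial rule reads as follows.

\begin{proposition}[\cite{BJS,FS}]\label{prop:BJS}
$c_{\alpha,w}$ is the number of $\alpha$-sortings of $w$.
\end{proposition}

\begin{proof}[Proof (after \cite{FS})]
Take the algebra with basis $\{u_w\}_{w\in S_n}$ in which $u_vu_w=u_{vw}$ if the lengths of $v$ and $w$ add up to that of $vw$, and $u_vu_w=0$ otherwise. The elements $u_i=u_{s_i}$ satisfy $u_i^2=0$, $u_iu_{i+1}u_i=u_{i+1}u_iu_{i+1}$, and $u_iu_j=u_ju_i$ for $|i-j|>1$. Put $A_n(x)=1$ and $A_i(x)=A_{i+1}(x)(1+xu_i)$, and expand
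\[
F=A_1(x_1)\cdots A_n(x_n)=\sum_w F_w\,u_w .
\]
The terms $x^\alpha u_w$ of this product, read from right to left, are the $\alpha$-sortings of $w$. So we must show $F_w=\Sch_w$. This holds for $w_0$, since the $\binom n2$ linear factors of $F$ spell a reduced word for $w_0$.

The product $A_i(x)A_i(y)$ is symmetric in $x$ and $y$. This is clear for $i\geq n-1$. For smaller $i$, let $a=u_i$ and $b=u_{i+1}$. Since $a$ commutes with $A_{i+2}(y)=A_{i+1}(y)(1-yb)$,
\begin{align*}
A_i(x)A_i(y)&=A_{i+1}(x)A_{i+1}(y)\,(1-yb)(1+xa)(1+yb)(1+ya)\\
&=A_{i+1}(x)A_{i+1}(y)\,\bigl(1+(x+y)a+xy(ab-ba)\bigr),
\end{align*}
and symmetry follows by descending induction.

Hence $\partial_i$ sends $A_i(x_i)A_{i+1}(x_{i+1})=A_i(x_i)A_i(x_{i+1})(1-x_{i+1}u_i)$ to
\[
A_i(x_i)A_i(x_{i+1})\,u_i=A_i(x_i)A_{i+1}(x_{i+1})\,u_i .
\]
As $u_i$ commutes with the later factors of $F$, we get $\partial_iF=Fu_i$. Thus $\partial_iF_{ws_i}=F_w$ whenever $w(i)<w(i+1)$, which is the recursion defining $\Sch_w$.
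\end{proof}

\subsection{From tableaux to sweeps}

An entry can always be moved from one column to a column that contains its rows and lacks that entry.

\begin{lemma}\label{lem:exchange}
Let $\tau\in\PT(D,\alpha)$ and suppose $D_b\subseteq D_a$. If $t$ occurs in column $b$ but not in column $a$, then one can alter these two columns to get a tableau in $\PT(D,\alpha)$ in which $t$ occurs in column $a$ but not in column $b$.
\end{lemma}

\begin{proof}
Let $r_1$ be the row with $\tau(r_1,b)=t$. Given $r_k\in D_b\subseteq D_a$, put $y_k=\tau(r_k,a)$. If $y_k$ occurs in column $b$, let $r_{k+1}$ be the row where it does; otherwise stop. Since column $a$ has distinct entries, $r_{k+1}$ determines $r_k$. Also $r_{k+1}\neq r_1$, because $y_k\neq t$. So no row repeats, and we stop at some $r_q$.

In rows $r_1,\dots,r_q$, column $a$ reads $y_1,\dots,y_q$ and column $b$ reads $t,y_1,\dots,y_{q-1}$. Swap the two entries in each of these rows. Column $a$ trades $y_q$ for $t$, and column $b$ trades $t$ for $y_q$. Each column receives a number that it lacked, and every entry stays in its row. So the result is perfect and has content $\alpha$.
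\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:peel}
Let $t\in[n]$, and suppose $D(w)$ has a perfect tableau of content $(\alpha_1,\dots,\alpha_t)$. Then some $t$-sweep of size $\alpha_t$ carries $w$ to a permutation $v$ such that $D(v)$ has a perfect tableau of content $(\alpha_1,\dots,\alpha_{t-1})$.
\end{lemma}

\begin{proof}
Among the perfect tableaux of the given shape and content, choose $\tau$ to minimize the sum of the indices of the columns containing $t$. Call a value $j$ \emph{marked} if column $j$ of $\tau$ contains $t$. There are $\alpha_t$ marked values. An entry $t$ lies in a row $i\geq t$, so by \eqref{eq:rows} none of $w(1),\dots,w(t)$ is marked. Cut the word $w$ just before each unmarked value. Each resulting \emph{block} consists of an unmarked \emph{head}, followed by zero or more marked values.

\smallskip\noindent
{\sf Step 1:} (The head of a block is its largest value.) Suppose a block has head $a$ and largest value $b>a$. Any value that exceeds $b$ and stands left of $b$ is outside the block. It therefore stands left of $a$, and it exceeds $a$. By \eqref{eq:cols}, $D(w)_b\subseteq D(w)_a$. Since $b$ is marked and $a$ is not, Lemma~\ref{lem:exchange} moves a $t$ from column $b$ to column $a<b$. This contradicts the choice of $\tau$.

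\smallskip\noindent
{\sf Step 2:} (The sweep.) Taking the blocks from left to right, move each head to the end of its block, and call the result $v$. This applies, in increasing order of $p$, the $\alpha_t$ swaps $s_p$ for which $w(p+1)$ is marked. All of these have $p\geq t$, and each removes an inversion by {\sf Step 1}. So it is a $t$-sweep of size $\alpha_t$.

\smallskip\noindent
{\sf Step 3:} (The new tableau.) The inversions removed are those between a marked value and its head. By \eqref{eq:cols}, column $j$ of the diagram has lost one box if $j$ is marked, and has kept its size otherwise. Hence $\#D(v)_j$ is the number of entries less than $t$ in column $j$ of $\tau$.

Since $v(i)=w(i)$ for $i<t$, the diagrams $D(v)$ and $D(w)$ agree in rows $1,\dots,t-1$, by \eqref{eq:rows}. Copy the entries of $\tau$ in those rows; all are less than $t$. In each column, put the remaining entries less than $t$ into the remaining boxes of $D(v)$, in any order. Those boxes lie in rows $\geq t$, so the filling is perfect. Its content is $(\alpha_1,\dots,\alpha_{t-1})$.
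\end{proof}

\begin{example}
Let $w=31524$ and $\alpha=(2,1,1)$. There are two perfect tableaux:
\[
\begin{array}{cccc}
\boxed{1}&\boxed{1}&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot\\
\cdot&\boxed{2}&\cdot&\boxed{3}
\end{array}
\qquad\qquad
\begin{array}{cccc}
\boxed{1}&\boxed{1}&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot\\
\cdot&\boxed{3}&\cdot&\boxed{2}
\end{array}
\]
Take $t=3$ and underline the marked values. The left tableau gives the blocks $3\,|\,1\,|\,5\,|\,2\underline{4}$. The last head is too small, and Lemma~\ref{lem:exchange} produces the right tableau. Three applications of Lemma~\ref{lem:peel} now give the $\alpha$-sorting
\[
3\,|\,1\,|\,5\underline{2}\,|\,4\ \xrightarrow{\,t=3\,}\
3\,|\,1\,|\,2\,|\,5\underline{4}\ \xrightarrow{\,t=2\,}\
3\underline{1}\,\underline{2}\,|\,4\,|\,5\ \xrightarrow{\,t=1\,}\ 12345 .
\]
So $x_1^2x_2x_3$ occurs in $\Sch_{31524}$.
\end{example}

\section{Network descriptions of perfect tableaux}\label{sec:flows}

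We use the following textbook result.

\begin{theorem}[L.~R.~Ford--D.~R.~Fulkerson \cite{FF}, J.~Edmonds--R.~M.~Karp \cite{EK}]\label{thm:flow}
Consider a network with $V$ vertices, $E$ arcs, and nonnegative integer capacities. The maximum value of a real flow equals the minimum capacity of a cut, and is attained by an integral flow. It can be computed with $O(VE^2)$ arithmetic operations on integers bounded by the sum of the capacities.
\end{theorem}

In this section, $D\subseteq[m]\times[n]$ is any set of boxes, and $\alpha\in{\mathbb Z}_{\geq0}^m$ satisfies $\alpha_1+\dots+\alpha_m=\#D$. The network ${\mathcal N}(D,\alpha)$ has a source, a sink, vertices $e_1,\dots,e_m$, and a vertex for each cell $(i,j)\in[m]\times[n]$. Its arcs are:
\begin{itemize}
\item[(N1)] Content arcs: $\text{source}\to e_i$, of capacity $\alpha_i$.
\item[(N2)] Column-injectivity arcs: $e_i\to(i,j)$, of capacity $1$.
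\item[(N3)] Flag arcs: $(i,j)\to(i+1,j)$ for $i<m$, of capacity $m$.
\item[(N4)] Box arcs: $(i,j)\to\text{sink}$ for $(i,j)\in D$, of capacity $1$.
\end{itemize}

\begin{proposition}\label{prop:network}
$\PT(D,\alpha)\neq\emptyset$ if and only if ${\mathcal N}(D,\alpha)$ has a flow of value $\#D$.
\end{proposition}

\begin{proof}
The paths from source to sink are
\[
\text{source}\to e_i\to(i,j)\to\cdots\to(r,j)\to\text{sink},
\qquad (r,j)\in D,\quad i\leq r .
\]
Read such a path as ``put $i$ in box $(r,j)$''. A perfect tableau gives $\#D$ paths, and sending one unit along each respects all capacities.

Conversely, a flow of value $\#D$ saturates the arcs (N1) and (N4), so it is maximum and may be taken integral. The network is acyclic, so this flow is a sum of $\#D$ paths. They fill each box exactly once by (N4), with content $\alpha$ by (N1), and with no repeat in a column by (N2). As $i\leq r$ on each path, the filling is perfect.
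\end{proof}

Now let $P=\{P_1,\dots,P_\ell\}$ be a partition of $[n]$ such that $D_j=D_{j'}$ whenever $j$ and $j'$ are in the same class. Form ${\mathcal N}(D,P,\alpha)$ by keeping one column of cells from each class $P_k$, and multiplying the capacity of every arc that touches this column by $\#P_k$. This network has $O(m\ell)$ vertices and arcs.

\begin{proposition}\label{prop:merge}
${\mathcal N}(D,\alpha)$ and ${\mathcal N}(D,P,\alpha)$ have the same maximum flow value.
\end{proposition}

\begin{proof}
Given a flow in ${\mathcal N}(D,\alpha)$, add its values on corresponding arcs over the columns of each class. Given a flow in ${\mathcal N}(D,P,\alpha)$, share its values on the arcs touching the $k$th column equally among the columns of $P_k$. Both operations produce a real flow and leave the values on (N1) unchanged.
\end{proof}

\subsection{Recovering the Schubitope}

This subsection is not needed for Theorems~\ref{thm:P} and~\ref{thm:tab}. It shows that stages (I) and (II) follow from our argument.

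Fix $S\subseteq[m]$. Read down column $j$, writing ``('' for a row in $S\setminus D_j$, ``)'' for a row in $D_j\setminus S$, and $\star$ for a row in $S\cap D_j$. Let $\theta_D^j(S)$ be the number of stars plus the number of matched pairs of parentheses, and let $\theta_D=\sum_j\theta_D^j$. The Schubitope ${\mathcal S}_D$ of \cite{MTY} consists of the $\alpha\in{\mathbb R}_{\geq 0}^m$ with sum $\#D$ such that $\sum_{i\in S}\alpha_i\leq\theta_D(S)$ for all $S$.

\begin{corollary}[\cite{ARY}]\label{cor:schubitope}
The lattice points of ${\mathcal S}_D$ are the contents of the perfect tableaux of shape $D$.
\end{corollary}

\begin{proof}
Consider the cuts of ${\mathcal N}(D,\alpha)$ whose source side contains $e_i$ exactly when $i\in S$. The arcs (N1) contribute $\#D-\sum_{i\in S}\alpha_i$, and the contribution of each column can be minimized separately.

The stars and pairs of column $j$ give $\theta_D^j(S)$ paths from $\{e_i:i\in S\}$ to the sink that together respect the capacities. So this column contributes at least $\theta_D^j(S)$. Let $q$ be the row of its last unmatched ``)'', or $0$ if there is none, and put just the cells below row $q$ on the source side. The contribution is then
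\[
\#\{i\in S:i\leq q\}+\#\{i\in D_j:i>q\}.
\]
Every ``('' above row $q$ is matched above row $q$, and every ``)'' below row $q$ is matched below it. So this number equals $\theta_D^j(S)$.

The minimum capacity of a cut is therefore $\min_S\bigl(\#D-\sum_{i\in S}\alpha_i+\theta_D(S)\bigr)$. Now apply Theorem~\ref{thm:flow} and Proposition~\ref{prop:network}.
\end{proof}

Together with Theorem~\ref{thm:tab}, this reproves the result of \cite{FMS} that the exponents of $\Sch_w$ are the lattice points of ${\mathcal S}_{D(w)}$. In particular, $\Sch_w$ has saturated Newton polytope.

\section{Application to Rothe diagrams: proofs of Theorems~\ref{thm:P} and~\ref{thm:tab}}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:tab}]
(b)$\Rightarrow$(a): Apply Lemma~\ref{lem:peel} for $t=n,n-1,\dots,1$. The last permutation has an empty diagram, so it is the identity. We have built an $\alpha$-sorting of $w$, and $c_{\alpha,w}>0$ by Proposition~\ref{prop:BJS}.

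(a)$\Rightarrow$(b): By Proposition~\ref{prop:BJS}, $w$ has an $\alpha$-sorting. It swaps each inversion of $w$ exactly once, and swaps no other pair. Put $t$ in the box $(i,j)\in D(w)$ if the values $w(i)$ and $j$ are swapped during the $t$-sweep. This filling has content $\alpha$. Once $s_p$ has moved $j$ left to position $p$, the rest of that sweep touches only positions greater than $p$. So column $j$ has distinct entries. If $i<t$, then $w(i)$ has not yet moved when the $t$-sweep ends. So the entries in row $i$ are at most $i$.

(b)$\Leftrightarrow$(c): Suppose a column of a perfect tableau has entries $y>y'$ in rows $r<r'$ respectively. Then $y'<y\leq r<r'$, so swapping the two entries keeps the tableau perfect. Hence every column can be sorted. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
We have $\#D(w)=c_1+\dots+c_L$. If $\alpha_1+\dots+\alpha_L$ differs from this number, return {\tt NO}.

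By \eqref{eq:rows}, $w(i)$ is the $(c_i+1)$st smallest positive integer outside $\{w(1),\dots,w(i-1)\}$. To find it, start with $y=c_i+1$, scan those earlier values in increasing order, and add $1$ to $y$ whenever the scanned value is at most $y$. Keeping the list sorted as it grows, we obtain $w(1),\dots,w(L)$ and their increasing rearrangement $z_1<\dots<z_L$ in $O(L^2)$ operations. Put $z_0=0$.

Now $D(w)\subseteq[L]\times[z_L]$. Let $P$ be the partition of $[z_L]$ into the singletons $\{z_h\}$ and the nonempty gaps $\{j:z_{h-1}<j<z_h\}$. It has at most $2L$ classes. Two indices in the same gap compare in the same way with each of $w(1),\dots,w(L)$, so their columns are equal by \eqref{eq:rows}. The size of a class is found by subtraction, and its column is found from \eqref{eq:rows} in $O(L)$ operations. Thus we can build ${\mathcal N}(D(w),P,\alpha)$, which has $O(L^2)$ vertices and arcs, in $O(L^2)$ operations.

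Return {\tt YES} exactly when its maximum flow value is $\#D(w)$. This is correct by Theorem~\ref{thm:tab} and Propositions~\ref{prop:network} and~\ref{prop:merge}. By Theorem~\ref{thm:flow}, it takes $O(L^6)$ operations. Finally, $w(i)\leq c_i+i$, so every capacity is at most $L(L+c_1+\dots+c_L)$. Hence all integers that arise have length polynomial in that of the input.
\end{proof}

\end{document}
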